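\documentclass[11pt]{amsproc}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ta}{Theorem 1}
\newtheorem*{tb}{Theorem 2}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}

\newcommand{\hS}{\widehat{\mathcal S}_2}
\newcommand{\hB}{\widehat{\mathcal B}_2}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[The distinguished Bouc complex of $Co_3$]{An explicit homotopy equivalence from the distinguished Bouc complex to the $2$-local geometry of $Co_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maginnis and Onofrei that the $2$-local geometry of $Co_3$ is equivariantly homotopy equivalent to its distinguished Bouc complex. The equivalence is given by a formula, and no fiber theorem is needed. We then recover the relative projectivity of the reduced Lefschetz module.
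\end{abstract}

\maketitle

\section{Introduction}

For a group of Lie type in characteristic $p$, the nontrivial $p$-radical subgroups form a subdivision of the Tits building. For a sporadic group, the $p$-local geometry which replaces the building need not even have the homotopy type of the Bouc complex of $p$-radical subgroups. An example is the $2$-local geometry $\Delta$ of $G=Co_3$, which goes back to Ronan and Stroth \cite{rst} and is studied by Benson \cite{ben} and by Benson and Smith \cite{bs}.

\medskip
Maginnis and Onofrei \cite[Theorem 1]{mo1} proved that $\Delta$ is $G$-homotopy equivalent to the complex $|\hB|$ of those radical $2$-subgroups whose centers contain a central involution. They used An's list \cite{an} of radical subgroups, computer calculations and a long sequence of collapses.

\medskip
A much shorter proof, the simplest earlier one we know, comes from their general theory \cite[Theorem 3.1, steps (1)--(4)]{mo2}. It passes through four inclusions
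$$\Delta\;\subseteq\;|\mathcal E_2|\;\subseteq\;|\widehat{\mathcal A}_2|\;\subseteq\;|\hS|\;\supseteq\;|\hB|,$$
where the middle terms are the Benson complex and the distinguished Quillen and Brown complexes. The first inclusion is treated by removing a class of vertices, see \cite[Section 8.13]{bs}. The second and the third each use the equivariant form of Quillen's fiber theorem, due to Th\'evenaz and Webb \cite{tw}. The fourth uses an argument of Bouc \cite{bouc}.

\medskip
Our purpose is to replace the first three steps by one observation. Along a chain of $2$-subgroups the centers commute with one another, so the central involutions in these centers lie in a least object of $\Delta$. Sending the chain to this object gives a homotopy inverse to $\Delta\subseteq|\hS|$, as one pair of inequalities shows. The formula is suggested by Quillen's contraction $E\leq E\,\Omega_1Z(P)\geq\Omega_1Z(P)$ from \cite[Section 2]{qu}; by using all the members of a chain at once we avoid having to assemble such contractions with a fiber theorem. For the fourth step we keep Bouc's argument, as adapted in \cite{mo2}, and prove it in full. Thus there is one intermediate complex instead of three, and the equivalence is an explicit simplicial map. Neither the fiber theorem nor the equivariant Whitehead theorem is used, directly or through a citation. The only results quoted in the proof are two standard facts about the involutions of $Co_3$, which both earlier proofs also require.

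\medskip
Section $2$ fixes notation and recalls two elementary homotopy lemmas, with proofs. Section $3$ describes $\Delta$. The main theorem is proved in Section $4$. In Section $5$ we deduce the result of \cite{mo1} on the Lefschetz module.

\section{Notation and standard results}

\subsection{Collections of $2$-subgroups}
Let $G$ be a finite group. An involution is {\it central} if it lies in the center of some Sylow $2$-subgroup of $G$. A $2$-subgroup $P$ is {\it radical} if $P=O_2(N_G(P))$. As in \cite{mo2}, we write $\widehat P$ for the subgroup generated by the central involutions of $G$ which lie in $Z(P)$, and call $P$ {\it distinguished} if $\widehat P\neq1$. Equivalently, $Z(P)\cap Z(S)\neq1$ for some $S\in\mathrm{Syl}_2(G)$. Set
\begin{align*}
\mathcal B_2&=\{P\mid P\text{ is a nontrivial radical $2$-subgroup of }G\},\\
\hS&=\{P\mid P\text{ is a distinguished $2$-subgroup of }G\},\\
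\hB&=\mathcal B_2\cap\hS.
\end{align*}
These collections are ordered by inclusion, and $G$ acts on them by conjugation.

\subsection{Homotopies}
All posets are finite. For a $G$-poset $X$, let $|X|$ be its order complex and let $X'$ be the poset of its nonempty chains, ordered by inclusion. Since $|X'|$ is the barycentric subdivision of $|X|$, we identify these two $G$-spaces. Maps of posets are always order-preserving, and $\simeq_G$ means that the induced maps of spaces are $G$-homotopic.

\begin{lem}[cf.\ {\cite[Section 1]{qu}}]\label{order}
{\rm(a)} If $f,g:X\to Y$ are maps of $G$-posets with $f(x)\leq g(x)$ for all $x$, then $f\simeq_G g$.

{\rm(b)} The map $\max:X'\to X$ is $G$-homotopic to the identity of $|X|$.
\end{lem}

\begin{proof}
(a) Together $f$ and $g$ define a map of $G$-posets $X\times\{0<1\}\to Y$, and $|X\times\{0<1\}|=|X|\times[0,1]$.

(b) This map carries each simplex of $|X|$ into itself, so we may use the straight line homotopy.
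\end{proof}

\begin{lem}[cf.\ {\cite[Proposition 1.7]{tw}}]\label{remove}
Let $x$ be an element of a $G$-poset $X$, with stabilizer $G_x$ and orbit $Gx$. If $|X_{>x}|$ is $G_x$-contractible, then $|X\setminus Gx|$ is a $G$-deformation retract of $|X|$.
\end{lem}

\begin{proof}
The residue of $x$ is the join $K=|X_{<x}|*|X_{>x}|$, which is $G_x$-contractible because its second factor is. Let $h_s:K\to K$ be a $G_x$-homotopy with $h_0$ the identity and $h_1$ constant. The star of $x$ is the cone formed by the points $[y,s]=(1-s)y+sx$, with $y\in K$ and $0\leq s\leq1$. The two successive homotopies
$$[y,s]\mapsto[h_{ts}(y),s]\quad\text{and}\quad[y,s]\mapsto[h_s(y),(1-t)s]\qquad(0\leq t\leq1)$$
are independent of $y$ at $s=1$, and they deform the star $G_x$-equivariantly onto $K$, keeping $K$ fixed. Distinct elements of $Gx$ are incomparable, so no simplex contains two of them. Hence the translates of this deformation, together with the identity on $|X\setminus Gx|$, give a $G$-deformation of $|X|$.
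\end{proof}

\section{The $2$-local geometry}

From now on $G=Co_3$; its central involutions form the class $2A$. Call a nontrivial subgroup {\it pure} if all of its nonidentity elements are central involutions. We use the following known facts; see \cite{fin}, \cite{ben} and \cite[Section 8.13]{bs}.
\begin{itemize}
\item[(C1)] The product of two distinct commuting central involutions is a central involution.
\item[(C2)] Pure subgroups have order at most $16$, and each pure subgroup of order $8$ lies in exactly one pure subgroup of order $16$.
\end{itemize}
By (C1), any nonempty set of pairwise commuting central involutions generates a pure subgroup. In particular $\widehat P$ is pure for every $P\in\hS$. A pure subgroup $E$ belongs to $\hS$ and satisfies $\widehat E=E$.

\medskip
The {\it objects} of the geometry, called points, lines and $\mathcal M$-spaces, are the pure subgroups of orders $2$, $4$ and $16$, and incidence is inclusion \cite[Section 8.13]{bs}. Thus $\Delta=|\D|$, where $\D\subseteq\hS$ is the poset of objects.

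\begin{ntn}
By (C2), every pure subgroup $E$ lies in a least object $\overline E$. This is $E$ itself unless $|E|=8$, in which case it is the only object containing $E$. The map $E\mapsto\overline E$ therefore preserves inclusions and commutes with conjugation.
\end{ntn}

We also record step (3) of \cite[Theorem 3.1]{mo2}.

\begin{lem}\label{normal}
A $2$-subgroup $T$ which has a distinguished normal subgroup $P$ is distinguished.
\end{lem}

\begin{proof}
The pure group $\widehat P$ is normal in $T$, so it meets $Z(T)$ nontrivially.
\end{proof}

\section{The homotopy equivalence}

\begin{ta}
For $G=Co_3$, the distinguished Bouc complex $|\hB|$ is $G$-homotopy equivalent to $\Delta$. An equivalence is given on the barycentric subdivision of $|\hB|$ by
$$(P_0<P_1<\dots<P_n)\;\longmapsto\;\overline{\widehat P_0\widehat P_1\cdots\widehat P_n}.$$
\end{ta}

We first show that this formula defines an equivalence on all of $|\hS|$, and then we retract $|\hS|$ onto $|\hB|$.

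\begin{prop}\label{formula}
The formula in Theorem $1$ defines a $G$-homotopy inverse $\varphi$ to the inclusion $\iota:\Delta\to|\hS|$.
\end{prop}

\begin{proof}
Let $c=(P_0<\dots<P_n)$ be a chain in $\hS$. For $i\leq j$ we have $\widehat P_i\leq P_j$ and $\widehat P_j\leq Z(P_j)$, so $\widehat P_i$ and $\widehat P_j$ commute elementwise. By (C1), the product $\pi(c)=\widehat P_0\cdots\widehat P_n$ is a pure subgroup of $P_n$. Put $\varphi(c)=\overline{\pi(c)}$. Enlarging the chain only adds factors to the product. Hence the three terms of
$$\max c\;\geq\;\pi(c)\;\leq\;\varphi(c)$$
define maps of $G$-posets $(\hS)'\to\hS$, and Lemma \ref{order} gives $\iota\varphi\simeq_G\max\simeq_G\mathrm{id}$.

If $c$ is a chain in $\D$, then $\widehat P_i=P_i$ for all $i$, and so $\varphi(c)=P_n$. Thus $\varphi\iota$ is the map $\max:\D'\to\D$, which is $G$-homotopic to the identity of $\Delta$.
\end{proof}

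The next argument is Bouc's \cite{bouc}; see also step (4) of \cite[Theorem 3.1]{mo2}.

\begin{prop}\label{radical}
$|\hB|$ is a $G$-deformation retract of $|\hS|$.
\end{prop}

\begin{proof}
Remove the nonradical groups from $\hS$ one conjugacy class at a time, always choosing a class of groups of least order. When the class of $P$ is reached, all of $(\hS)_{>P}$ is still present. By Lemma \ref{remove}, it suffices to show that this poset is $N_G(P)$-contractible.

Put $O=O_2(N_G(P))$, so that $O>P$. For $Q\in(\hS)_{>P}$ we also have $N_Q(P)>P$, because $Q$ is a $2$-group. Consider
$$Q\;\geq\;N_Q(P)\;\leq\;N_Q(P)\,O\;\geq\;O.$$
The last three terms are $2$-groups having $P$ as a proper normal subgroup, so they lie in $(\hS)_{>P}$ by Lemma \ref{normal}. As functions of $Q$, all four terms are order-preserving and $N_G(P)$-equivariant. By Lemma \ref{order}(a), the identity is $N_G(P)$-homotopic to the constant map with value $O$.
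\end{proof}

The map in Theorem $1$ is the inclusion $|\hB|\subseteq|\hS|$ followed by $\varphi$. Both are $G$-homotopy equivalences, and Theorem $1$ is proved.

\begin{rem}
In \cite[Section 5]{mo1} the geometry is embedded in $|\hB|$ by $v\mapsto R_v=O_2(N_G(v))$, where $Z(R_v)=v$. The composite of this embedding with $\varphi$ sends each flag to its largest member. Hence that particular embedding is a $G$-homotopy equivalence, inverse to ours.
\end{rem}

\section{An application to the Lefschetz module}

Fixed point sets in $\Delta$ can now be computed in $\hS$. The following argument is a variant of those in \cite[Section 3]{mo3}.

\begin{prop}\label{fixed}
Let $Q$ be a normal $2$-subgroup of $B\leq G$, and suppose that $N_G(Q)$ normalizes some $R\in\hS$. Then $\Delta^B$ is contractible. In particular, $\Delta^z$ is contractible for each central involution $z$.
\end{prop}

\begin{proof}
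By Proposition \ref{formula}, it suffices to contract the poset $(\hS)^B$ of distinguished $2$-subgroups $P$ normalized by $B$. For such a $P$, the $2$-group $Q$ acts on $\widehat P$ and so centralizes one of its involutions. This involution lies in the center of $N_P(Q)$, which is therefore distinguished. The $2$-group $N_P(Q)R$ is distinguished by Lemma \ref{normal}. Since $B$ normalizes $P$, $Q$ and $R$, the inequalities
$$P\;\geq\;N_P(Q)\;\leq\;N_P(Q)R\;\geq\;R$$
contract $(\hS)^B$. For the last assertion take $B=Q=R=\langle z\rangle$.
\end{proof}

The reduced Lefschetz module is the virtual $\mathbb F_2G$-module
$$\tilde L(\Delta)=\sum_{i\geq-1}(-1)^iC_i(\Delta;\mathbb F_2),$$
where $C_{-1}$ is the trivial module. Its dimension is the reduced Euler characteristic $\tilde\chi(\Delta)$. As in \cite{mo1}, we appeal to a theorem of Th\'evenaz.

\begin{thm}[{\cite[Theorem 2.1 and Corollary 2.3]{th}}]\label{thev}
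Let $X$ be a $G$-poset, and let $\mathfrak Y$ be a nonempty family of $2$-subgroups closed under conjugation and under taking subgroups. Suppose that $\tilde\chi(|X|^B)=0$ whenever $B/O_2(B)$ is cyclic and $O_2(B)\notin\mathfrak Y$. Then $\tilde L(|X|)$ is projective relative to $\mathfrak Y$, and $\tilde\chi(|X|)$ is divisible by $|G|_2/\max_{Y\in\mathfrak Y}|Y|$.
\end{thm}

Put $\mathfrak X=\mathcal B_2\setminus\hB$. By \cite{an}, it consists of three classes of groups, of orders $2$, $4$ and $8$. We recover \cite[Theorem 2]{mo1}.

\begin{tb}
The virtual module $\tilde L(\Delta)$ is projective relative to $\mathfrak X$, and $2^7$ divides $\tilde\chi(\Delta)$.
\end{tb}

\begin{proof}
Let $\mathfrak Y$ be the family of all subgroups of members of $\mathfrak X$; projectivity relative to $\mathfrak Y$ is the same as projectivity relative to $\mathfrak X$. Let $B\leq G$ with $Q=O_2(B)\notin\mathfrak Y$, so that $Q\neq1$. Starting from $Q$, iterate $P\mapsto O_2(N_G(P))$ until a radical subgroup $R$ is reached. Then $Q\leq R$ and $N_G(Q)\leq N_G(R)$. Since $Q\notin\mathfrak Y$, we have $R\notin\mathfrak X$, that is, $R$ is distinguished. Proposition \ref{fixed} gives $\tilde\chi(\Delta^B)=0$. Now apply Theorem \ref{thev}, with $|G|_2=2^{10}$.
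\end{proof}

\end{document}
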